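# Critical behaviour of irradiated closed Friedmann brane-worlds at arbitrary transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies have shown that the radiation of a bulk black hole enlarges a light closed Friedmann brane and shrinks a heavy one. This critical behaviour was reported to be lost above the transmission rate $\varepsilon=0.275$. We treat the problem analytically, with variable bulk masses and with reflection included. For an opaque brane we obtain the critical density in closed form. For a semi-transparent brane we obtain a sharp bound on the density, below which every weak flux enlarges it. With the masses used earlier, the critical behaviour then lasts at least up to $\varepsilon\simeq0.375$. We prove that it disappears at high transmission for a range of masses containing these. For small masses, however, it survives at every transmission rate: even a totally transparent brane can have its recollapse delayed.

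**Keywords:** brane-worlds, closed universes, bulk radiation, critical behaviour

## 1 Introduction

In the cosmological models descending from [Randall and Sundrum (1999)], the observable universe is a hypersurface moving in a five-dimensional bulk with negative cosmological constant. Its expansion is affected by the masses on its two sides and by any energy exchanged with the bulk. The equations for an asymmetric embedding were given in [Gergely (2003)]. Branes that emit radiation were discussed in [Langlois et al. (2002)] and [Gergely et al. (2004)]. A flat, transparent brane between two evaporating black holes was studied in [Jennings et al. (2005)].

A closed brane absorbing the Hawking radiation of a single black hole was introduced in [Gergely and Keresztes (2006)]. There the radiation delays the recollapse of light branes and hastens that of heavy ones. Its effect nearly vanishes at a critical initial density of about 520 times the brane tension.

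A transmission rate $\varepsilon$ was added in [Keresztes and Képíró (2006)], with the conclusion that high transmission removes the critical behaviour and hastens the recollapse at all densities. The companion paper [Keresztes et al. (2006)] placed the threshold at $\varepsilon=0.275$, which is the sharpest result known to us. All three studies are numerical and use one pair of bulk masses. They omit reflection, for lack of an exact bulk solution with crossing streams.

Here we derive an exact evolution law for the maximal radius of the brane. It needs no explicit bulk metric, so it also covers reflection. We apply it in turn to zero, moderate and high transmission, and find that the disappearance of the critical behaviour depends on the masses. The tools are the classical variation of constants and the local mass used in [Minamitsuji and Sasaki (2004)] and [Jennings et al. (2005)]. All new numbers below are values of closed formulae.

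## 2 Analytical results

### 2.1 Evolution equations

The brane is radiation dominated and has no cosmological constant. We set the anti-de Sitter radius to one and measure densities in units of the brane tension. Let $a$ be the scale factor, $H=\dot a/a$, $u$ the brane velocity, and $n$ the unit normal pointing from the left region (L) to the right one (R).

Radiation with density $\psi\ge0$ arrives from the left. In the brane frame, the fractions $\alpha$, $\varepsilon$ and $\eta$ are absorbed, transmitted and reflected, with $\alpha+\varepsilon+\eta=1$. The densities $(\psi_+,\psi_-)$ of the null dust streams along $u\pm n$ are thus $(\psi,\eta\psi)$ on the left and $(\varepsilon\psi,0)$ on the right.

The local mass $\mu$ is defined from the area radius $r$ by $(\nabla r)^2=1+r^2-\mu/r^2$. In any spherically symmetric bulk with these sources, the Einstein equations and junction conditions give

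$$
\dot\mu=-4a^3\left[\psi_+(\dot a+\partial_nr)+\psi_-(\dot a-\partial_nr)\right],
$$

$$
(\partial_nr)_L-(\partial_nr)_R=2(1+\rho)a,\qquad \dot\rho+4H\rho=\alpha\psi. \tag{1}
$$

See Eq. (2.14) of [Minamitsuji and Sasaki (2004)] and Eqs. (2.7), (2.13) and (2.34) of [Jennings et al. (2005)]. We introduce

$$
x=a^2,\qquad Q=\rho a^4,\qquad J=\psi a^4,\qquad \Delta=\tfrac14(\mu_R-\mu_L).
$$

For given $(Q,\mu_L,\mu_R)$, the following are functions of $x$, and a prime will denote $\partial/\partial x$:

$$
\sigma=1+\rho=1+\frac{Q}{x^2},\quad s=\sigma x,\quad y=\frac{\Delta}{s^2},\quad b=\sigma(1+y),\quad F_{L,R}=x+x^2-\mu_{L,R}.
$$

The velocity enters through

$$
h=H/\sigma,\qquad w=y+h,\qquad \theta=b+H=\sigma(1+w).
$$

Since $(\partial_nr)^2=\dot a^2+F/x$ on each side, (1) gives $(\partial_nr)_{L,R}=\sigma a(y\pm1)$. The system becomes

$$
\tfrac14\dot x^2=s^2h^2=E(x):=s^2(y+1)^2-F_L=s^2(y-1)^2-F_R, \tag{2}
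$$

$$
\dot Q=\alpha J,\qquad \dot\mu_L=-4J\sigma\left[(1-\eta)(1+w)+2\eta h\right],\qquad \dot\mu_R=-4\varepsilon J\sigma(w-1). \tag{3}
$$

We will also need

$$
E'=2x(1-\rho^2)(1-y^2)-1-2x,\qquad E''=6\rho^2+y^2(2\rho^2-16\rho+6). \tag{4}
$$

For $\eta=0$, Eqs. (2) and (3) are Eqs. (9), (11), (13) and (14) of [Keresztes et al. (2006)], with $\hat a=\sqrt6\,a$, $\hat t=\sqrt6\,t$, $\hat m=3\mu$ and $\hat\psi=\psi/\sqrt6$. The Hawking flux adopted there is

$$
J=\frac{J_0}{\mu_L\theta},\qquad J_0=\text{const}>0. \tag{5}
$$

We assume (5) only in Section 2.5. Until then $J\ge0$ is any continuous function of time.

Let $x_L$ and $x_R$ be the positive zeros of $F_L$ and $F_R$. As in the earlier work, initially $0<\mu_L<\mu_R$, and the brane expands from the apparent horizon $x_L$ with density $\rho_0=Q/x_L^2\ge0$. We call the values used there, $\mu_L=1/300$ and $\mu_R=1/10$, the *reference masses*.

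During the expansion (3) gives

$$
\dot\Delta=J\sigma[\alpha(1+w)+2\varepsilon+2\eta h]\ge0,\qquad 0\le4\dot Q\le-\dot\mu_L,\qquad |\dot\mu_R|\le-\dot\mu_L .
$$

All three parameters therefore change little if $\mu_L$ does. We call a flux *weak* if the loss of $\mu_L$ during the expansion is positive and sufficiently small.

### 2.2 The maximal radius

At fixed $x$, the derivatives of $E$ with respect to $Q$, $\mu_L$ and $\mu_R$ are $2\sigma(1-y^2)$, $(1-y)/2$ and $(1+y)/2$. Fix a value $\bar x$, and let a bar denote evaluation there with the current parameters. Then (3) yields

$$
\partial_tE(\bar x)=2JK(t,\bar x),\qquad K=(\bar y-1)\left[\alpha(\theta-\bar b)+2\eta H\right]-2\varepsilon\sigma(w-\bar y). \tag{6}
$$

Using this at $\bar x=x$ in the derivative of (2), we obtain the Raychaudhuri equation

$$
\ddot x=2E'+\frac{2Jk}{x},\qquad k=(y-1)(\alpha+2\eta)-2\varepsilon. \tag{7}
$$

We have $E>0$ for $x<x_R$, and $E\to-\infty$ for large $x$. Hence $E$ has a smallest positive zero $X\ge x_R$. Write

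$$
Y=y(X),\qquad D=-E'(X)\ge0 .
$$

If the radiation were switched off at time $t$, the brane would expand up to $X(t)$. The actual expansion ends at the time $t_m$ when $x=X$, so $a_{\max}^2=X(t_m)$. As long as $D>0$, Eq. (6) gives the exact law

$$
\boxed{\;\dot X=\frac{2J}{D}\Big\{(Y-1)\big[\alpha(\theta-b(X))+2\eta H\big]-2\varepsilon\sigma(w-Y)\Big\}\;} \tag{8}
$$

To first order in the flux, the change of $a_{\max}^2$ is

$$
\delta X=\frac2D\int_0^{t_m}JK(t,X)\,dt, \tag{9}
$$

evaluated on the non-irradiated solution. We call a density *critical* if $\delta X=0$. The timing of the recollapse is treated in Result 5.

Three facts control the signs in (8) during the expansion.

**(a)** $Y-1$ has the sign of $Q_*-Q$, where

$$
Q_*=x_R\left(\sqrt\Delta-x_R\right). \tag{10}
$$

Indeed, $y(x_R)-1$ has this sign. If it vanishes, then $X=x_R$. Otherwise $s^2(y-1)^2=E+F_R>0$ on $[x_R,X]$, so $y-1$ keeps its sign there.

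**(b)** $\theta>b(X)$, because $H>0$ and $b=1+Q/x^2+\Delta/(x^2+Q)$ decreases with $x$.

**(c)** The function

$$
\Phi(x):=s^2(Y-y)^2-E=x+Y^2x^2+(Y^2-1)\frac{Q^2}{x^2}+\text{const} \tag{11}
$$

satisfies $\Phi(X)=0$ and $\Phi'(X)=D$. At the position of the brane it equals $s^2[(Y-y)^2-h^2]$. For $Y\ge1$ it is strictly convex. For $Y\le1$ we have $\Phi'\ge1$, so $\Phi\le x-X$ for $x<X$. Consequently

$$
Y\le1\quad\Longrightarrow\quad D\ge1,\qquad E\ge X-x,\qquad w>Y . \tag{12}
$$

### 2.3 Zero transmission

**Result 1.** *Let $\varepsilon=0$ and $D>0$. For any reflection rate, every weak flux increases the maximal radius if $\rho_0<\rho_*$ and decreases it if $\rho_0>\rho_*$, where*

$$
\rho_*=\frac{x_R}{x_L^2}\left(\frac{\sqrt{\mu_R-\mu_L}}{2}-x_R\right). \tag{13}
$$

*If $\rho_*\ge0$, it is the unique critical density.*

*Proof.* By (b), the square bracket in (8) is positive. Thus $K(t,X)$ has the sign of $Y-1$, which is given by (a). A weak flux preserves both $D>0$ and a strict inequality between $Q$ and $Q_*$. At $Q=Q_*$ the integrand of (9) vanishes identically. ∎

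For the reference masses $\rho_*=529.9$, to be compared with the numerical estimate 520.

The critical brane turns around with $\dot a=(\partial_nr)_R=0$, that is, on the bifurcation surface of the right Schwarzschild–anti-de Sitter geometry. At the turning point of a lighter brane, $r$ increases to the right. For a heavier brane it decreases away from the brane on both sides. This division of shell trajectories is familiar from [Blau et al. (1987)]. Result 1 shows that it also fixes the sign of the response to radiation.

### 2.4 Moderate transmission

Heavy branes respond in the same way at all rates, even far from the perturbative regime.

**Result 2.** *If $\rho_0>\rho_*$, every weak flux decreases the maximal radius, for all $\varepsilon$ and $\eta$. If initially $Q>1/110$, this holds for all masses and for a flux of any strength that keeps $\mu_L\ge0$. In both cases the expansion ends at a time $t_m\le\sqrt{X(0)-x_L}$.*

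*Proof.* While $Q>Q_*$ we have $Y<1$. By (b) and (12), the coefficients of $\alpha$, $\eta$ and $\varepsilon$ in the braces of (8) are then all negative. Moreover, (12) gives $\frac{d}{dt}(X-x)\le-2\sqrt{X-x}$, which integrates to the bound on $t_m$.

A weak flux preserves $Q>Q_*$. For a general flux, $\mu_L\ge0$ and the inequality of the arithmetic and geometric means give

$$
2\sqrt\Delta\le\sqrt{x_R(1+x_R)}\le\tfrac54x_R+\tfrac15(1+x_R).
$$

Hence $Q_*\le x_R\left(\tfrac1{10}-\tfrac{11}{40}x_R\right)\le\tfrac1{110}$ throughout the expansion, while $Q$ never decreases. ∎

In particular, masses with $\Delta<x_R^2$ have no critical density at any rates.

For light branes we parametrize the zeros of $E$ with $y\ge1$ by $e=(y-1)/(y+1)\in[0,1)$. By (2), such a zero satisfies $F_R=e^2F_L$. It therefore occurs precisely at $x=x_e$ and $Q=Q_c(e)$, where

$$
x_e+x_e^2=\frac{\mu_R-e^2\mu_L}{1-e^2},\qquad Q_c(e)=x_e\left(\sqrt{\Delta\,\frac{1-e}{1+e}}-x_e\right). \tag{14}
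$$

Here $Q_c(0)=Q_*$, and $Q_c\to-\infty$ as $e\to1$. Along this curve $x_e$ increases, while $\sigma$ decreases from $\sqrt\Delta/x_R$ and stays positive. For $Q\le Q_*$, the point $X$ corresponds to the smallest solution of $Q_c(e)=Q$.

Differentiating $E=0$ along the curve gives

$$
2\sigma(y^2-1)\frac{dQ_c}{de}=E'\,\frac{dx_e}{de}. \tag{15}
$$

If $\Delta\le4x_R^2$, then $|\rho|\le1$ on the curve. In that case $E'<0$ by (4), and $Q_c$ is strictly decreasing.

**Result 3.** *Let $\rho_0<\rho_*$ and $D>0$, and put $e=(Y-1)/(Y+1)$. If $\varepsilon<e$, every weak flux increases the maximal radius, for any $\eta$. Without reflection the bound is sharp: if $\varepsilon>e$, some weak flux decreases it. For $x_R^2<\Delta\le4x_R^2$, the condition $\varepsilon<e$ is equivalent to*

$$
\rho_0<\rho_c(\varepsilon):=Q_c(\varepsilon)/x_L^2 . \tag{16}
$$

*Proof.* We first show that $y-Y\le h$. It suffices to check that $\Phi\le0$ wherever $y>Y$. For $Q=0$ this holds because $\Phi$ is increasing. For $Q>0$, the inequality $y>Y$ means $Q/X<x<X$. Since $\Phi(Q/X)=-E(Q/X)<0$ and $\Phi(X)=0$, convexity gives the claim.

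It follows that $2H\ge\sigma(w-Y)$. We also have

$$
\theta-b(X)=\sigma(w-Y)+(\sigma-\sigma(X))(1+Y)\ge\sigma(w-Y).
$$

Inserting both inequalities into (6),

$$
K(t,X)\ge\sigma(w-Y)(Y+1)(e-\varepsilon). \tag{17}
$$

For $\varepsilon<e$ this is positive where $w>Y$. Where $w\le Y$, positivity of $K$ follows directly from (6) and (b). A weak flux preserves $\varepsilon<e$, so $X$ increases.

Near the turning point $X-x=O(H^2)$, so $K(t,X)/H\to k$. For $\eta=0$ this limit is $(Y+1)(e-\varepsilon)$. If $\varepsilon>e$, a weak pulse arriving just before $t_m$ therefore decreases $X$. Finally, (16) follows from the monotonicity of $Q_c$. ∎

For $Q=0$ and $\eta=0$, (17) is an equality. The response $\delta X$ of an initially empty brane therefore changes sign, for every flux, exactly at the first zero $\varepsilon_0$ of $Q_c$.

The reference masses have $\Delta/x_R^2=2.88$ and $\varepsilon_0=0.3749$. The table compares (16) with the published values.

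| $\varepsilon$ | 0 | 0.1 | 0.2 | 0.275 | 0.3749 |
|---|---|---|---|---|---|
| $\rho_c(\varepsilon)$ | 529.9 | 403.5 | 274.8 | 168.9 | 0 |
| published numerical critical density | 520 | 415 | 270 | 200 | – |

The published values were identified from the shape of the curves $\delta a(t)$, so exact agreement is not expected. One earlier statement does need correction. According to [Keresztes et al. (2006)], no initial density leads to a larger scale factor once $\varepsilon>0.275$. By Result 3, weak irradiation enlarges a whole interval of light branes for every $\varepsilon<\varepsilon_0$.

### 2.5 High transmission

We now take constant rates and the Hawking flux (5), and work to first order in $J_0$. For $\eta=0$, Eq. (9) is a positive multiple of $(1-\varepsilon)A-\varepsilon B$, where

$$
A=(Y-1)\int_0^{t_m}\left(1-\frac{b(X)}{\theta}\right)dt,\qquad B=2\int_0^{t_m}\frac{w-Y}{1+w}\,dt .
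$$

The next result covers the reference masses.

**Result 4.** *Let $x_R^2<\Delta\le3x_R^2$ and $\eta=0$. A critical density exists if and only if*

$$
\varepsilon\le\varepsilon_{\max}:=\max_{0\le Q\le Q_*}\frac{A}{A+B}.
$$

*This threshold satisfies $\varepsilon_0\le\varepsilon_{\max}<1$. Above it, $\delta X<0$ at all densities.*

*Proof.* The range $Q>Q_*$ is settled by the signs found in Result 2. On $[0,Q_*]$ we have $D>0$, so $A\ge0$ and $B$ are continuous. It suffices to prove $B>0$. Then $A/(A+B)$ is continuous and less than one, with the values $\varepsilon_0$ at $Q=0$ and $0$ at $Q=Q_*$. The sign of $\delta X$ is that of $A/(A+B)-\varepsilon$.

Put $q=Q/X^2$ and $x_1=Q/X=qX$. From $X\ge x_R$ and $\Delta\le3x_R^2$ we get

$$
1\le Y\le\frac3{(1+q)^2},\qquad x_1\le\frac{Q_*}{x_R}<\tfrac34x_R .
$$

On $[x_1,X]$ we have $y\ge Y$. If $x_1\le x_L$, the integrand of $B$ is positive throughout the expansion. Otherwise we split $B/2$ into the parts $B_+$ from $x>x_1$ and $B_-$ from $x<x_1$.

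For $x>x_1$ we use $dt=dx/(2sh)$ and $w-Y\ge h$. Eq. (2) gives $h\le1+y$, so $1+w\le2y(1+Y)/Y$. Hence

$$
B_+\ge\frac{Y}{4\Delta(1+Y)}\int_{x_1}^Xs\,dx=\frac{YX^2}{4\Delta(1+Y)}\left[\frac{1-q^2}{2}+q\ln\frac1q\right].
$$

The inequalities $4x_R^2<4\Delta<x_R(1+x_R)$ imply $x_R<1/3$ and $\Delta<x_R/3$. Since $1\le Y\le3$,

$$
[(1+q)X(1+Y)]^2=\Delta\frac{(1+Y)^2}{Y}<\frac{16}{9}x_R .
$$

Together with $\ln(1/q)\ge2(1-q)/(1+q)$, this gives

$$
B_+\ge\frac{3}{32}\,N\,(1-q)(1+6q+q^2),\qquad N:=\frac{X}{(1+q)^2\sqrt{x_R}} .
$$

For $x<x_1$ we have $F_R<0$, so (2) gives $w>1$ and $E\ge x_R-x$. This stage lasts at most $\sqrt{x_R}-\sqrt{x_R-x_1}\le2x_1/(3\sqrt{x_R})$, and its integrand is at least $-(Y-1)/2$. Therefore

$$
B_-\ge-\frac13\,N\,q(2-2q-q^2).
$$

Both polynomials in these bounds are non-negative, and

$$
(1-q)(1+6q+q^2)-4q(2-2q-q^2)=1-3q+3q^2+3q^3>0 .
$$

Since $3/8>1/3$, we conclude that $B_++B_->0$. ∎

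For small masses the conclusion is reversed. Let $\xi(t)$ be the first-order change of $x=a^2$ caused by the radiation. The non-irradiated brane returns to the horizon at $T=2t_m$.

**Result 5.** *Suppose that*

$$
200\,(2\mu_L+5\Delta)^3\le\Delta^2 . \tag{18}
$$

*There is a density $\rho_s\in(0,\rho_*)$ such that the following hold for all rates, including $\varepsilon=1$.*

1. *For $\rho_0$ slightly above $\rho_s$, the recollapse is delayed: it begins later, and $\xi>0$ on $[t_m,T)$.*
2. *For sufficiently large $\rho_0$, the recollapse is hastened: it begins earlier, and $\xi<0$ on $(0,T)$.*
3. *A critical density lies between these two ranges.*

At any fixed ratio $\mu_L/\mu_R<1$, condition (18) holds for small enough masses. An example is $\mu_L=10^{-5}$, $\mu_R=5\times10^{-5}$.

*Proof.* Linearizing (7) and (2), with $\xi(0)=\dot\xi(0)=0$, gives

$$
\ddot\xi=2E''\xi+g,\qquad g=\frac{2Jk}{x}+4\int_0^tJ(t_1)\,\partial_{\bar x}K(t_1,x(t))\,dt_1, \tag{19}
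$$

$$
\frac{d}{dt}\frac{\xi}{\dot x}=\frac1E\int_0^tJ(t_1)K(t_1,x(t))\,dt_1\qquad(t\ne t_m). \tag{20}
$$

Here $\xi(t_m)=\delta X$, and the turning time shifts by $\dot\xi(t_m)/(2D)$.

*Step 1: an unstable static brane.* Take the point of the curve (14) with $y=5+2\mu_L/\Delta$. Condition (18) reads $200\Delta y^3\le1$. At this point

$$
x+x^2=\mu_L+\Delta\frac{(1+y)^2}{y}\le\Delta\left(\frac{3y}{2}-\frac3{10}\right).
$$

Thus $\sigma^2=\Delta/(yx^2)\ge4/(9\Delta y^3)>81$, so $\rho>8$ and $x^2<\Delta/405$. Eq. (4) then gives

$$
xE'=2\Delta\left(y-\frac1y\right)\frac{\rho-1}{\rho+1}-x-2x^2\ge\Delta\left[\frac{14}{9}\left(y-\frac15\right)-\frac{3y}{2}+\frac3{10}-\frac1{405}\right]>0 .
$$

By (15), $dQ_c/de>0$ there, whereas $dQ_c/de=-x_R\sqrt\Delta$ at $e=0$. Let $e_s>0$ be the first zero of $dQ_c/de$, with corresponding values $x_s$ and $Q_s$, and put $\rho_s=Q_s/x_L^2$.

At this zero $E=E'=0$, $y>1$ and $\rho>8$, so $E''>0$ by (4). For $Q>Q_s$ we have $D>0$. As $Q\downarrow Q_s$, we have $X\uparrow x_s$ and $D\to0$.

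In Steps 2 and 3, $Q$ is slightly above $Q_s$, and $c$, $C$ denote positive constants independent of $Q$. Fix a short interval $U=[x_s-\delta,x_s]$ above $x_L$ on which $E''\ge c$. There $E\ge D(X-x)+c(X-x)^2/2$, so the time spent in $U$ is $O(\Lambda)$, with $\Lambda=\ln(1/D)$. Below $U$ we have $E\ge c$, and the time spent there is bounded.

*Step 2: the response at the turning point.* Since $\rho>8$ on $[x_L,X]$, we have $y'=2y(\rho-1)/s\ge c$, and so $Y-y\ge c(X-x)$. Convexity of $\Phi$ gives

$$
s^2(Y-w)(Y-y+h)=\Phi\ge-D(X-x).
$$

During the expansion it follows that $Y-w\ge-CD$. With (b), this gives $K(t,X)\ge-CD$.

At $Q=Q_s$, strict convexity gives $\Phi>0$, hence $w<Y$, for all $x<x_s$. The coefficients of $\alpha$, $\eta$ and $\varepsilon$ in $K(t,X)$ are then all positive. By continuity, for $Q$ near $Q_s$ we have $K(t,X)\ge c$ during the expansion below $U$. Also $c\le J\le C$ during the whole expansion. For small $D$, Eq. (9) therefore yields

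$$
\xi(t_m)\ge\frac{2}{D}\,(c-CD\Lambda)\ge\frac cD .
$$

*Step 3: the contraction.* While the brane is in $U$ we have $|g|\le C\Lambda$, and $\xi$ is bounded at entry. We can therefore choose $M=O(\Lambda)$, larger than the entry value, such that $\xi\ge M$ implies $\ddot\xi>0$ in $U$.

For small $D$ we have $\xi(t_m)>M$. From its last crossing of $M$ before $t_m$, the function $\xi$ is then convex and increasing until the brane leaves $U$. Thus $\dot\xi(t_m)>0$, and $\xi/\dot x\le-c/D$ at the exit.

After the exit, $\theta=\sigma F_L/[s^2(1+y+|h|)]\ge c(T-t)$. The right side of (20) is therefore bounded by $C(\Lambda+|\ln(T-t)|)$. So $\xi/\dot x$ changes by only $O(\Lambda)$ and stays negative. Since $\dot x<0$, this proves statement 1.

*Step 4: heavy branes.* Let $Q\to\infty$ at fixed masses. Then $X=2Q+O(1)$, and $s=O(Q)$ on $[x_L,X]$. For $Q\ge2\Delta$ we have $y\le\Delta/(4Q)\le1/8$ and $\sigma y\le1/2$. Hence $E''>0$, $k\le-1/2$ and $|h|\le1+y<3/2$.

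By linearity of (19), it suffices to treat a unit pulse of $J$ at a time $t_1$. It produces $\xi(t_1)=0$ and $\dot\xi(t_1)\le-1/x(t_1)$. From (6) and $\bar\sigma'<0$,

$$
\partial_{\bar x}K=\bar y'\,(\alpha\theta+2\eta H+2\varepsilon\sigma-2\alpha\bar\sigma\bar y)+\alpha\bar\sigma'(1-\bar y^2)\le4\sigma(t_1)\,|\bar y'| .
$$

As long as $\xi\le0$, Eq. (19) therefore implies

$$
\dot\xi\le-\frac1{x(t_1)}\left[1-16\,s(t_1)\int_0^T|y'|\,dt\right]. \tag{21}
$$

We bound the integral using $E\ge X-x$ from (12). The total variation of $y$ is at most $\Delta/(2Q)$, so the range $x\le Q$ contributes $O(Q^{-3/2})$. For $x\ge Q$ we have $|y'|\le2\Delta/Q^3$, and the time spent there is $O(Q^{1/2})$.

The bracket in (21) is thus $1-O(Q^{-1/2})$, uniformly in $t_1$. For large $Q$, both $\dot\xi$ and $\xi$ stay negative until $T$. This proves statement 2.

Statement 3 follows from the continuity of $\delta X$ for $Q>Q_s$. ∎

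The same continuity argument applies to the shift of the turning time, and to $\xi(\nu T)$ for any fixed $\nu\in[1/2,1)$. A critical density thus exists whether it is defined by the maximal radius, by the onset of the recollapse, or by any later stage of it.

## 3 Concluding remarks

We have reduced the effect of bulk radiation on the maximal size of a closed brane to the exact law (8). Absorption and reflection act with the sign of $Y-1$, which gives the critical density (13) of an opaque brane. Transmission acts with the sign of $Y-w$, which is negative for heavy branes but can be positive for lighter ones.

The main conclusion is that there is no universal transmission threshold. We found three regimes of the bulk masses:

- For $\Delta<x_R^2$ there is no critical behaviour at any rates.
- For $x_R^2<\Delta\le3x_R^2$ and no reflection, it ends at a rate $\varepsilon_{\max}<1$. For the reference masses $\varepsilon_{\max}\ge\varepsilon_0\simeq0.375$, above the earlier estimate 0.275.
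- For small masses obeying (18), it persists at all rates, and even total transmission can delay the recollapse.

Results 1–3 hold for any time profile of the flux, and Result 2 holds at any strength when $\rho a^4>1/110$. Results 4 and 5 are of first order in the Hawking flux (5), and Result 4 concerns the maximal radius only. We have not located the boundary between the last two regimes. The statements with reflection apply in any bulk that supplies the prescribed flux at the brane, but we have not constructed such a bulk explicitly.

## References

Blau, S. K., Guendelman, E. I., Guth, A. H. 1987, Phys. Rev. D, 35, 1747

Gergely, L. Á. 2003, Phys. Rev. D, 68, 124011

Gergely, L. Á., Keresztes, Z. 2006, *Irradiated asymmetric Friedmann branes*, JCAP01, 022 [hep-th/0601217]

Gergely, L. Á., Leeper, E., Maartens, R. 2004, Phys. Rev. D, 70, 104025

Jennings, D., Vernon, I. R., Davis, A.-C., van de Bruck, C. 2005, JCAP04, 013 [hep-th/0412281]

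Keresztes, Z., Képíró, I. 2006, *Irradiated closed Friedmann brane-worlds* [hep-th/0610112]

Keresztes, Z., Képíró, I., Gergely, L. Á. 2006, *Semi-transparent brane-worlds* [hep-th/0603223]

Langlois, D., Sorbo, L., Rodríguez-Martínez, M. 2002, Phys. Rev. Lett., 89, 171301

Minamitsuji, M., Sasaki, M. 2004, *Local conservation law and dark radiation in cosmological braneworld* [gr-qc/0312109]

Randall, L., Sundrum, R. 1999, Phys. Rev. Lett., 83, 4690
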